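\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\av}{av}

\title[Spanning tight Berge cycles]{Spanning tight Berge cycles\\ in edge-coloured hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

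\begin{document}

\begin{abstract}
We study monochromatic spanning cycles in edge-coloured complete hypergraphs.
Our main result shows that if $c+t\leq r+1$ and $n$ is large, then every $c$-colouring of the complete $r$-uniform hypergraph on $n$ vertices contains a monochromatic $t$-tight Berge cycle through all vertices.
The condition on $c$, $t$ and $r$ is optimal.
This proves a conjecture of Dorbec, Gravier, and S\'ark\"ozy from 2008 and extends the work of Omidi, who settled the case $t=2$.
\end{abstract}

\maketitle

\section{Introduction}

A complete graph whose edges are coloured red and blue always has a monochromatic spanning tree, but it need not have a monochromatic Hamilton cycle.
In hypergraphs, such cycles become unavoidable once the uniformity is large compared with the number of colours.
We determine exactly when this happens, for every degree of tightness of the cycle.

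\subsection{Berge cycles}

Let us first fix some terminology.
An \emph{$r$-graph} is a family of $r$-sets, called \emph{edges}, on a finite set of vertices.
We write $K_n^{(r)}$ for the complete $r$-graph on $n$ vertices, and a \emph{$c$-colouring} assigns a colour from $[c]=\{1,\dots,c\}$ to each edge.
A \emph{Hamilton Berge cycle} is a cyclic ordering $v_1,\dots,v_n$ of the vertices together with distinct edges $E_1,\dots,E_n$ such that $v_j,v_{j+1}\in E_j$ for every $j \in \ZZ_n$.

Gy\'arf\'as, Lehel, S\'ark\"ozy, and Schelp~\cite{GLSS} conjectured that a monochromatic cycle of this kind appears whenever $r-1$ colours are used, and they proved this for $r=3$.
Gy\'arf\'as, S\'ark\"ozy, and Szemer\'edi~\cite{GSSa} found cycles on $(1-o(1))n$ vertices for every~$r$.
The conjecture was eventually confirmed by Omidi~\cite{Omi}.

\begin{theorem}\label{thm:omidi}
For every $r\geq 2$ and sufficiently large $n$, every $(r-1)$-colouring of $K_n^{(r)}$ contains a monochromatic Hamilton Berge cycle.
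\end{theorem}

\subsection{Tight Berge cycles}

For $2\leq t\leq r$, a Hamilton Berge cycle is \emph{$t$-tight} if $E_j$ contains all of $v_j,\dots,v_{j+t-1}$ for every $j$.
This notion interpolates between Berge cycles ($t=2$) and tight cycles ($t=r$).
It is due to Dorbec, Gravier, and S\'ark\"ozy~\cite{DGS}, who predicted that each additional unit of tightness costs exactly one colour.

\begin{conjecture}[{\cite{DGS}}]\label{con:DGS}
Let $c,t\geq 2$ and $c+t\leq r+1$.
If $n$ is sufficiently large, then every $c$-colouring of $K_n^{(r)}$ contains a monochromatic $t$-tight Hamilton Berge cycle.
\end{conjecture}

The same authors proved this under the stronger assumption $ct+1\leq r$, and for $(c,t,r)=(2,3,5)$.
Gy\'arf\'as, S\'ark\"ozy, and Szemer\'edi~\cite{GSSb} resolved the case $(c,t,r)=(2,3,4)$.
To our knowledge, this was the only solved case with $t\geq 3$ and $c+t=r+1$, and no asymptotic version was known in general.
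Our main result settles the problem.

\begin{theorem}\label{thm:main}
Conjecture~\ref{con:DGS} holds for all $c$, $t$ and $r$.
\end{theorem}

The range of parameters cannot be extended.
This was shown in~\cite{DGS}, and we include a short construction for completeness.

\begin{lemma}\label{lem:optimal}
Let $2\leq t\leq r$ and $c+t\geq r+2$.
For sufficiently large $n$, there is a $c$-colouring of $K_n^{(r)}$ without a monochromatic $t$-tight Hamilton Berge cycle.
\end{lemma}

Theorem~\ref{thm:main} also says something about ordinary tight cycles.
Colouring every $(c+t-1)$-set by a $t$-graph in which it forms a clique gives the following.

\begin{corollary}
Let $c,t\geq 2$, and let $H_1,\dots,H_c$ be $t$-graphs on the same sufficiently large vertex set, none of which has a tight Hamilton cycle.
Then some set of $c+t-1$ vertices contains a non-edge of every $H_i$.
\end{corollary}

\subsection{Spanning components and blow-ups}

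Our approach follows the one taken by Allsop, Lamaison, Lang, and Rathke~\cite{ALLR} for spanning spheres and surfaces.
They locate the desired structure inside a blow-up of a tight path with bounded clusters, and embed this blow-up with the bandwidth theorem of Lang and Sanhueza-Matamala~\cite{LS}.
We observe that $t$-tight Berge cycles can be treated in the same way.
It then remains to find a suitable spanning component in the $t$-uniform shadow of one of the colours.

Two difficulties arise.
First, without a minimum degree condition each colour may have many components, and none of them is distinguished.
We find the right one with a topological argument on chains of vertex sets.
Second, there are many colourings in which no component has any room to spare.
A quadratic perturbation of the topological argument identifies these colourings, and we treat them separately.
The proof does not use Theorem~\ref{thm:omidi}.

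\subsection*{Organisation of the paper}

Section~\ref{sec:shadows} contains the proof of Lemma~\ref{lem:optimal} and reduces Theorem~\ref{thm:main} to a stability lemma and an extremal lemma.
In Section~\ref{sec:embedding}, we turn components into Berge cycles.
The two lemmata are proved in Sections~\ref{sec:stability} and~\ref{sec:extremal}.
We close with open problems in Section~\ref{sec:conclusion}.

\section{Shadows of colourings}\label{sec:shadows}

In this section, we set up the proof of Theorem~\ref{thm:main}.
First, we give the construction.

\begin{proof}[Proof of Lemma~\ref{lem:optimal}]
Fix vertices $x_1,\dots,x_{r-t+1}$.
Give an edge colour $i$ if $x_i$ is the first of these vertices that it misses, and colour $r-t+2$ if it contains all of them.
For $i\leq r-t+1$, colour $i$ does not cover $x_i$.
In the last colour, every $t$-subset of an edge contains some $x_i$.
But if $n>t(r-t+1)$, then every cyclic ordering has $t$ consecutive vertices that avoid all the $x_i$.
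\end{proof}

From now on, we fix $c,t\geq 2$.
Since colours may be left unused, we can assume that
\[ r=c+t-1. \]
We consider a $c$-colouring of $K_n^{(r)}$ on the vertex set $V$, and a \emph{solution} is a monochromatic $t$-tight Hamilton Berge cycle.
Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $c$ and~$t$.
We abbreviate $S\cup\{v\}$ to $S+v$.
For a real function $w$, we write $w(S)=\sum_{v\in S}w(v)$ and $\av_S w=w(S)/|S|$.

As in~\cite{GLSS,DGS}, we pass to shadows.
Let $H_i$ be the $t$-graph on $V$ formed by the $t$-sets that lie in an edge of colour $i$.
A $(t-1)$-set $f$ is \emph{full in $H_i$} if $f+v\in H_i$ for all $v\in V\sm f$.
Given $S\subseteq V$ with $|S|\geq t-1$, we say that colour $i$ is
\begin{itemize}
\item \emph{alive on $S$} if every $t$-subset of $S$ belongs to $H_i$, and
\item \emph{full on $S$} if every $(t-1)$-subset of $S$ is full in $H_i$.
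\end{itemize}
Both properties pass to subsets, and a full colour is alive.
The value of $r$ enters through the following observation.

\begin{lemma}\label{lem:count}
If $t-1\leq |S|\leq r$ and no colour is full on $S$, then at least $r-|S|+1$ colours are alive on $S$.
\end{lemma}

\begin{proof}
Suppose not.
For each colour $i$ that is alive on $S$, choose a $(t-1)$-set $f_i\subseteq S$ and a vertex $v_i\notin f_i$ with $f_i+v_i\notin H_i$.
Some $r$-set contains $S$ and all these vertices.
Its colour $j$ is alive on $S$ and satisfies $f_j+v_j\in H_j$, a contradiction.
\end{proof}

In particular, some colour is full on each $(t-1)$-set.
Moreover, if no colour is full on a $t$-set $e$, then all $c$ colours are alive on $e$, and at least $c-1$ colours are alive on $e+v$ for each $v\notin e$.

To motivate the next definition, partition $V$ into $X_1,\dots,X_c$ and let $a_1+\dots+a_c=t$.
Every $r$-set has at most $a_i$ vertices in $X_i$ for some $i$, and we may give it colour $i$.
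A solution of colour $i$ then requires $|X_i|\leq a_in/t$, and this may hold with equality for all $i$.

\begin{definition}
A \emph{pattern} is a family $a=(a_i)_{i\in I}$ of positive integers with sum~$t$, where $I\subseteq[c]$ and $|I|\geq 2$.
Let $(X_i)_{i\in I}$ be a partition of a set $U\subseteq V$.
A $t$-subset of $U$ is \emph{balanced} if it has $a_i$ vertices in each $X_i$.
A $(t-1)$-subset of $U$ \emph{lacks} $\ell\in I$ if it has $a_\ell-1$ vertices in $X_\ell$ and $a_i$ vertices in every other $X_i$.
Such a set is \emph{bad} if some colour in $[c]\sm\{\ell\}$ is full on it.
The partition is \emph{$\eps$-extremal} (with pattern $a$) if there are at most $\eps|U|^{t-1}$ bad sets and $\big||X_i|-a_i|U|/t\big|\leq\eps|U|$ for all $i\in I$.
\end{definition}

We stress that fullness always refers to the whole of $V$.
Theorem~\ref{thm:main} follows at once from the next two lemmata.

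\begin{lemma}[Stability]\label{lem:stability}
For every $\eps>0$ and sufficiently large $n$, there is a solution or an $\eps$-extremal partition of $V$.
\end{lemma}

\begin{lemma}[Extremal case]\label{lem:extremal}
There is an $\eps>0$ such that, for sufficiently large $n$, there is a solution whenever $V$ has an $\eps$-extremal partition.
\end{lemma}

\section{Spanning blow-ups}\label{sec:embedding}

In this section, we split each shadow into robust components and show that each of them either yields a solution or is obstructed by a vertex weighting.
We first recall the embedding theorem (Section~\ref{sec:frameworks}) and find Berge cycles in blow-ups (Section~\ref{sec:berge}).
The components and weightings are constructed in Sections~\ref{sec:components} and~\ref{sec:weights}.

\subsection{Hamilton frameworks}\label{sec:frameworks}

Two edges of a $t$-graph are \emph{adjacent} if they share $t-1$ vertices.
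The \emph{components} are the classes of the equivalence relation generated by adjacency.
A $t$-graph is \emph{connected} if it has a single component and no isolated vertices.
It is \emph{spacious} if it has a perfect fractional matching, that is, non-negative edge weights that sum to $1$ at every vertex.
It is \emph{aperiodic} if it contains a homomorphic image of a tight cycle whose order is $1$ modulo $t$.
A \emph{blow-up} of a $t$-graph replaces the vertices by disjoint non-empty \emph{clusters} and the edges by complete $t$-partite $t$-graphs.

A \emph{Hamilton framework} for a family $\cP$ of $s$-vertex $t$-graphs selects in each $G\in\cP$ a spanning component $F(G)$ that is spacious and aperiodic.
In addition, $F(G)\cup F(G')$ must be connected whenever $G,G'\in\cP$ arise from the same $(s+1)$-vertex $t$-graph by deleting distinct vertices.
We use the following case of the bandwidth theorem of Lang and Sanhueza-Matamala.

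\begin{theorem}[{\cite[Theorem 3.5]{LS}}]\label{thm:bandwidth}
For all $t$, $s$ and $k$, there is an $n_0$ with the following property.
Let $\cP$ be a family of $s$-vertex $t$-graphs that has a Hamilton framework.
Let $H$ be a $t$-graph on $n\geq n_0$ vertices in which every $2t$-set lies in at least $(1-1/s^2)\binom{n-2t}{s-2t}$ sets $S$ of size $s$ with $H[S]\in\cP$.
Then $H$ contains every $n$-vertex blow-up of a tight cycle with clusters of size at most $k$.
\end{theorem}

We apply this to the family $\cP_s$ of all connected, spacious and aperiodic $t$-graphs on $s>2t$ vertices, for which $F(G)=G$ is a Hamilton framework.
Indeed, suppose that $J-x,J-y\in\cP_s$.
Since $J-x$ is spacious, it has an edge avoiding $y$.
This edge lies in both $t$-graphs, so their union is connected.

\subsection{Embedding Berge cycles into blow-ups}\label{sec:berge}

Fix a colour $i$, and choose for every $e\in H_i$ an edge $R(e)\supseteq e$ of colour $i$.
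Two distinct edges $e,e'\in H_i$ \emph{clash} if $R(e)=R(e')$.
Every edge clashes with fewer than $2^r$ others, and a tight Hamilton cycle of $H_i$ without clashes gives a solution.
We avoid clashes with the local lemma, as is customary for rainbow cycles (see, for instance,~\cite{DFR}).

We call the elements of $\ZZ_n$ \emph{positions}, and a \emph{window} is a set of $t$ consecutive positions.
Suppose that $\ZZ_n$ and $V$ are partitioned into corresponding classes of equal sizes.
A \emph{random allocation} is a uniformly random bijection $\phi\colon\ZZ_n\to V$ that respects the classes.
Positions and vertices in classes of size one are \emph{fixed}, and the others are \emph{free}.
A window $W$ is \emph{faulty} if $\phi(W)\notin H_i$ or if $\phi(W)$ clashes with the image of another window.

\begin{lemma}\label{lem:allocation}
Suppose that every position lies in a faulty window with probability at most $p_0=2^{-r-4}t^{-2}$, and that every vertex lies in the image of a faulty window with probability at most $p_0$.
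Then there is a solution.
\end{lemma}

\begin{proof}
Consider the events that prescribe $\phi$ on one window so that its image is not in $H_i$, or on two windows so that their images clash.
Join two events if they involve a common position or a common vertex.
For independent random bijections, this is a valid dependency graph in the lopsided local lemma~\cite{ES,LuSz,HS}.
So all events can be avoided if, for each event, the probabilities of it and its neighbours sum to at most $1/4$.

At most $t2^r$ events involving a given position or vertex occur simultaneously, and the probability that any of them occurs is at most $p_0$.
Hence their probabilities sum to at most $t2^rp_0$.
Each event involves at most $2t$ positions and $2t$ vertices, and $4t\cdot t2^rp_0=1/4$.
\end{proof}

\begin{lemma}\label{lem:clash}
Suppose that every class of free positions has size at least $k\geq 2t+2$.
Conditional on any values of $\phi$ on a window $W$, the probability that $\phi(W)$ clashes with the image of some window that has a free position outside $W$ is $O(1/k)$.
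\end{lemma}

\begin{proof}
There are fewer than $2^r$ candidates for this image.
Each of them contains a free vertex $x\notin\phi(W)$ and some other vertex $y$.
After revealing the position of $y$, the position of $x$ is uniform among at least $k-t-1$ options.
Fewer than $2t$ of these share a window with the position of $y$.
\end{proof}

\begin{lemma}\label{lem:blow-up}
There is a $k_0$ such that, for sufficiently large $n$, there is a solution whenever some $H_i$ contains every $n$-vertex blow-up of a tight cycle with clusters of size at most $k_0$.
\end{lemma}

\begin{proof}
Let $k$ be large in terms of $c$ and $t$, and set $k_0=3tk+1$.
Choose $N\equiv n\pmod t$ with $n/(3tk)\leq N\leq n/(2tk)$.
Then there are integers $b_1,\dots,b_N\in[k,3k]$ with $N+t\sum_j b_j=n$.
In the cyclic sequence $1,\dots,N$, insert $b_j$ copies of the block $j-t+1,\dots,j$ (modulo $N$) after each entry $j$.
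This gives a homomorphism from the tight cycle on $\ZZ_n$ to the tight cycle on $\ZZ_N$ whose fibres have sizes between $k$ and $k_0$.

By assumption, $H_i$ contains the blow-up with these cluster sizes.
A random allocation of the fibres to the clusters maps every window to an edge of $H_i$.
To bound the probability of a clash at a position, apply Lemma~\ref{lem:clash} to the $t$ windows containing it.
For a vertex, do the same after conditioning on its position.
Both probabilities are $O(1/k)$, so Lemma~\ref{lem:allocation} applies.
\end{proof}

\subsection{Robust components}\label{sec:components}

For a $t$-graph $D$ on $V$, let $\partial D$ be the family of $(t-1)$-sets that lie in an edge of $D$.
Two $(t-1)$-sets are \emph{joined} in a $t$-graph if they are equal or lie in edges of the same component.
We say that $D$ is \emph{$(\beta,L)$-linked} if, for all $f,f'\in\partial D$ and a uniformly random tuple $Q\in V^L$, the sets $f$ and $f'$ are joined in $D[f\cup f'\cup Q]$ with probability at least $\beta$.
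The proof of the next lemma adapts the notion of inseparable graphs from~\cite{EMR}.

\begin{lemma}\label{lem:components}
For every $\xi>0$, there are $N$, $L$ and $\beta>0$ such that the following holds for sufficiently large $n$.
Every $t$-graph $H$ on $V$ has a collection of at most $N$ subgraphs $D$ that are $(\beta,L)$-linked, have pairwise disjoint families $\partial D$, and together contain all but at most $\xi n^t$ edges of $H$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\eta+\eta^{1/(t-1)}\leq\xi$.
For a family $\cU$ of $(t-1)$-sets, let $H(\cU)$ consist of the edges of $H$ all of whose $(t-1)$-subsets are in $\cU$.
Start with a single class containing all $(t-1)$-sets.
As long as possible, split a class $\cU$ into non-empty classes $\cU_1$ and $\cU_2$ such that fewer than $\eta|\cU_1||\cU_2|n^{2-t}$ edges of $H(\cU)$ contain members of both.
Every pair of $(t-1)$-sets is separated at most once, so at most $\eta n^t$ edges are lost.
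Now discard the classes of size less than $\eta n^{t-1}$.
The Kruskal--Katona theorem gives $|H(\cU)|\leq|\cU|^{t/(t-1)}$, so this loses at most $\eta^{1/(t-1)}n^t$ further edges.
At most $1/\eta$ classes remain.

Let $\cU$ be one of them and $D=H(\cU)$.
No single $f\in\cU$ can be split off, so $f$ lies in at least $\eta^2n/2$ edges of $D$.
In particular, $\partial D=\cU$.
Let $\cW(f)$ consist of the sets $g\in\cU$ that are joined to $f$ in $D[f\cup g]$.
Replacing the vertices of $f$ one at a time shows that $|\cW(f)|\geq\alpha n^{t-1}$, where $\alpha=(\eta^2/4)^{t-1}/(t-1)!$.

Fix $f,f'\in\cU$, and set $\delta=\eta\alpha/2$ and $\cW_0=\cW(f')$.
Obtain $\cW_{j+1}$ from $\cW_j$ by adding every $g\in\cU$ that lies in at least $\delta n$ edges of $D$ containing a member of $\cW_j$.
Since $\cU$ cannot be split, at least $2\delta n|\cU\sm\cW_j|$ edges of $D$ contain members of both $\cW_j$ and $\cU\sm\cW_j$.
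Each $(t-1)$-set is in at most $n$ edges, so $|\cU\sm\cW_{j+1}|\leq(1-\delta)|\cU\sm\cW_j|$.
Hence $|\cW(f)\cap\cW_J|\geq\alpha n^{t-1}/2$ for some $J$ depending only on $\eta$ and $t$.

Let $L=J+t-1$.
With probability at least $\alpha/2$, the first $t-1$ entries of $Q$ form a member of $\cW(f)\cap\cW_J$.
From a member of $\cW_{j+1}\sm\cW_j$, the next entry leads along an edge of $D$ to a member of $\cW_j$ with probability at least $\delta$.
So we may take $\beta=\alpha\delta^J/2$.
\end{proof}

\subsection{Obstructions to spanning cycles}\label{sec:weights}

As in the work of Alon, Frankl, Huang, R\"odl, Ruci\'nski, and Sudakov~\cite{AFH} on matchings, we use duality to express a lack of space by a weighting.
Here the same weighting also accounts for missing vertices and for periodicity.

\begin{lemma}\label{lem:weights}
Let $\beta,\gamma,\zeta\in(0,1)$ and $L$ be given, and let $n$ be sufficiently large.
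Suppose that there is no solution and that $D\subseteq H_i$ is $(\beta,L)$-linked.
Then there is a function $w\colon V\to[-1,t+1]$ with $\av_V w\leq\gamma$ such that
\begin{enumerate}[(a)]
\item $w(e)\geq 0$ for all but at most $\zeta n^t$ edges $e\in D$, and
\item $w(f)\geq 1$ for all but at most $\zeta n^{t-1}$ sets $f\in\partial D$ that are full in $H_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ consist of the members of $\partial D$ that are full in $H_i$, and let $D^+\subseteq H_i$ be obtained from $D$ by adding all $t$-sets that contain a member of $F$.
Set $K=4/(\gamma\zeta)$ and write $x_+=\max\{x,0\}$.
For $S\subseteq V$ and $w\colon S\to[-1,t]$, define
\[
\Psi_S(w)=\av_S w+\frac{K}{|S|^t}\sum_{e\in D[S]}\big(-w(e)\big)_+ +\frac{K}{|S|^{t-1}}\sum_{f\in F[S]}\big(1-w(f)\big)_+ .
\]
If $\Psi_V(w)\leq\gamma/2$ for some $w$, then the last two terms sum to at most $2$, and $w+\gamma/2$ has the desired properties.
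So suppose that $\Psi_V(w)>\gamma/2$ for all $w$.
We shall find a solution.

By the minimax theorem, there are $y\colon D\to[0,1]$ and $z\colon F\to[0,1]$ such that $Z_V+\av_V(g_Vw)>\gamma/2$ for all $w\colon V\to[-1,t]$, where
\begin{align*}
Z_S&=\frac{K}{|S|^{t-1}}\sum_{f\in F[S]}z(f),\\
g_S(v)&=1-\frac{K}{|S|^{t-1}}\sum_{v\in e\in D[S]}y(e)-\frac{K}{|S|^{t-2}}\sum_{v\in f\in F[S]}z(f).
\end{align*}
Equivalently, $Z_V+\av_V\min\{-g_V,tg_V\}>\gamma/2$.
Note also that $\Psi_S(w)\geq Z_S+\av_S\min\{-g_S,tg_S\}$ for all $S$ and $w$.

Let $s$ be large in terms of the given constants, and let $n$ be large in terms of $s$.
Form $S$ by adding $s-2t$ independent uniform vertices to an arbitrary $2t$-set.
They are all distinct with probability tending to $1$ as $n\to\infty$.
Changing one random vertex changes $Z_S$, the values $g_S(v)$ at the other vertices, and $\av_S\min\{-g_V,tg_V\}$ by $O(K/s)$.
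By McDiarmid's inequality and a union bound, these quantities are all within $\gamma/(20t)$ of their counterparts for $V$, except with probability exponentially small in $s$.
In that case,
\begin{equation}\label{eq:psi}
\Psi_S(w)>\gamma/4\quad\text{for all } w\colon S\to[-1,t].
\end{equation}
Moreover, splitting the random vertices into $L$-tuples shows that any two members of $\partial D$ inside $S$ are joined in $D[S]$, except with probability at most $s^{2t}(1-\beta)^{\lfloor(s-4t)/L\rfloor}$.
So at least a $(1-1/s^2)$-proportion of the $s$-sets containing the given $2t$-set have both properties.
We claim that each such $S$ satisfies $D^+[S]\in\cP_s$.

Suppose that $D^+[S]$ is not spacious.
By Farkas' lemma, some $w\colon S\to\RR$ has $w(S)<0$ and $w(e)\geq0$ for all $e\in D^+[S]$.
Scale $w$ so that its minimum is $-1$, attained at $v_0$, and lower all values above $t$ to $t$.
This preserves the inequalities.
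Every $f\in F[S]$ avoiding $v_0$ has $w(f)\geq1$, because $f+v_0\in D^+$.
After resetting $w(v_0)=t$, all $f\in F[S]$ have $w(f)\geq1$.
Thus $\Psi_S(w)\leq(t+1)/s$, contrary to~\eqref{eq:psi}.

So $D^+[S]$ is spacious, and in particular it has no isolated vertices.
Each of its edges contains a member of $\partial D$, and hence it is connected.
Finally,~\eqref{eq:psi} with $w=0$ gives $|F[S]|\geq\gamma s^{t-1}/(4K)$.
By a theorem of Erd\H{o}s~\cite{Erd}, large hypergraphs of positive density contain complete partite subgraphs of any fixed size.
So $F[S]$ contains a complete $(t-1)$-partite $(t-1)$-graph with parts of size $2t-1$.
Visiting the parts in cyclic order gives a tight cycle in $D^+[S]$ of order $(t-1)(2t-1)\equiv1\pmod t$.

This proves the claim.
Theorem~\ref{thm:bandwidth} applied to $D^+$ and Lemma~\ref{lem:blow-up} now give a solution, a contradiction.
\end{proof}

\section{Stability}\label{sec:stability}

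In this section, we prove Lemma~\ref{lem:stability}.
The main step is to show that the weightings from Lemma~\ref{lem:weights} can only coexist in an extremal colouring.

\subsection{A topological lemma}

The following statement is in the spirit of the topological proofs of Kneser-type theorems~\cite{AFL,Mat}.

\begin{lemma}\label{lem:topology}
Let $U$ be a finite set with $|U|\geq3$, let $\cS$ be a family of non-empty proper subsets of $U$, and let $\Phi_S\in\RR^U$ for each $S\in\cS$.
Suppose that for every ordering of $U$, the vectors $\Phi_S$ indexed by the initial segments $S\in\cS$ are linearly dependent.
Then there is an ordering for which some convex combination of these vectors is non-decreasing.
\end{lemma}

\begin{proof}
For the non-empty proper subsets $S\notin\cS$, let $\Phi_S$ be the indicator vector $\mathbf 1_S$.
Let $E$ be the quotient of $\RR^U$ by the constant functions.
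Each $x\in E$ can be written uniquely as $\sum_S\lambda_S\mathbf 1_S$, where $S$ runs over a chain of non-empty proper subsets and all $\lambda_S>0$.
Set $T(x)=\sum_S\lambda_S\Phi_S\in E$.
The map $T$ is linear on the closed cone corresponding to each ordering, and hence continuous.
By assumption, it maps each of these cones into a proper subspace.

We claim that $T(x)=-\tau x$ for some $x\neq0$ and $\tau\geq0$.
Otherwise, the straight-line homotopy from $T$ to the identity has no zero on the unit sphere of $E$.
Then $T/\|T\|$ is a self-map of this sphere of degree one.
But it is not surjective, which is impossible.

Choose an ordering in which the sets in the chain of $x$ are initial segments.
Then, up to an additive constant,
\[
\sum_{S\in\cS}\lambda_S\Phi_S=-\tau x-\sum_{S\notin\cS}\lambda_S\mathbf 1_S,
\]
and the right side is non-decreasing.
The sum on the left is not empty, since otherwise the right side would be the non-constant function $-(\tau+1)x$.
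We finish by normalising the coefficients.
\end{proof}

\subsection{Systems of weightings}

Suppose that we are given a function $w_{i,f}\colon U\to\RR$ for each colour $i$ and each $(t-1)$-set $f\subseteq U$.
For such a set $f$ and a pattern $a=(a_i)_{i\in I}$, let $\cX(f,a)$ be the partition $(X_i)_{i\in I}$ of $U$ that places each vertex $v$ in the part $X_i$ for which $w_{i,f}(v)$ is smallest.
Ties are broken in favour of the smallest $i\in I$.

\begin{lemma}\label{lem:system}
For every $\eps>0$, there is a $\gamma>0$ such that the following holds for every $n$ and every colouring.
Let $U\subseteq V$ with $|U|\geq1/\gamma$, and let $w_{i,f}\colon U\to[-1,t+1]$ be functions as above such that
\begin{enumerate}[(W1)]
\item if $e\in H_i[U]$, then $w_{i,f}$ is the same function for all $(t-1)$-sets $f\subseteq e$, and $w_{i,f}(e)\geq0$,
\item if $f$ is full in $H_i$, then $w_{i,f}(f)\geq1$, and
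\item $\av_U w_{i,f}\leq\gamma$ for all $i$ and $f$.
\end{enumerate}
Then $\cX(f,a)$ is $\eps$-extremal with pattern $a$ for some $f$ and $a$.
\end{lemma}

\begin{proof}
We may assume that $\eps<1/t$.
Set $\theta=\eps/(4ct^2)$.
Suppose that there is a sequence of counterexamples with $\gamma\to0$, and write $s=|U|$ and $\eta=\sqrt\gamma$.

\medskip
\textbf{Step 1: Choosing an ordering.}
Let $S\subseteq U$ with $t-1\leq|S|\leq r$.
If colour $i$ is alive on $S$, then by (W1) the function $w_{i,f}$ is the same for all $(t-1)$-sets $f\subseteq S$.
We denote it by $w_{i,S}$.
Call $i$ \emph{active on $S$} if it is alive on $S$ and
\[
\max_{v\in S}w_{i,S}(v)\geq\theta\qquad\text{or}\qquad\av_U w_{i,S}^2\geq\theta .
\]
By (W2), a colour that is full on $S$ is active on $S$.
Let $\kappa_{i,S}=0$ if $i$ is not active on $S$.
Let $\kappa_{i,S}=1/(2ct)$ if $|S|=t-1$ and $i$ is active but not full on $S$.
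In all other cases, let $\kappa_{i,S}=1$.
Let $\cS$ consist of those $S$ on which some colour is active, and define
\[
\Phi_S=\sum_{i\text{ active on }S}\kappa_{i,S}\big(w_{i,S}-\eta\,w_{i,S}^2\big).
\]

Consider any ordering $u_1,\dots,u_s$ of $U$.
Write $S_j=\{u_1,\dots,u_j\}$, $f=S_{t-1}$, $e=S_t$ and $w_i=w_{i,f}$.
Each $\Phi_{S_j}$ is a combination of the $c$ vectors $w_i-\eta w_i^2$.
So if all $c+1$ sets $S_{t-1},\dots,S_r$ lie in $\cS$, then their vectors are linearly dependent.
Otherwise, let $S_j$ be the first that does not.
No colour is full on $S_j$, so Lemma~\ref{lem:count} shows that $j\geq t$ and that at least $r-j+1$ colours are alive on $S_j$.
These colours are not active on $S_j$, and hence not on its subsets.
So the $j-t+1$ vectors $\Phi_{S_{t-1}},\dots,\Phi_{S_{j-1}}$ involve at most $c-(r-j+1)=j-t$ colours, and are again dependent.

By Lemma~\ref{lem:topology}, we can thus fix an ordering for which a convex combination
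\[
\Phi=\sum_{j=t-1}^{r}\lambda_j\Phi_{S_j}=\sum_{i=1}^c\mu_i(w_i-\eta w_i^2),
\qquad\text{where }\mu_i=\sum_{j=t-1}^r\lambda_j\kappa_{i,S_j},
\]
is non-decreasing.
Here $\lambda_j=0$ if $S_j\notin\cS$.
We claim that, for $t-1\leq j\leq r$,
\begin{equation}\label{eq:positive}
\sum_i\kappa_{i,S_j}w_i(e)\geq
\begin{cases}
1/2&\text{if $j\leq t$ and some colour is full on $e$,}\\
0&\text{in any case.}
\end{cases}
\end{equation}
Indeed, a colour that is alive on $e$ has $w_i(e)\geq0$.
If no colour is full on $e$, then all colours are alive on $e$ and we are done.
A colour that is full on $e$ has $w_i(e)\geq t/(t-1)>1$ by (W2), and its coefficient is $1$ for $j\leq t$.
A negative term can only occur for $j=t-1$ and a colour that is not full on $f$, and it is then at least $-1/(2c)$.
This proves~\eqref{eq:positive}.

\medskip
\textbf{Step 2: Passing to the limit.}
By~\eqref{eq:positive} and (W3), we have
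\begin{equation}\label{eq:first-order}
\sum_i\mu_iw_i(e)\geq0\qquad\text{and}\qquad\av_U\sum_i\mu_iw_i\leq c\gamma .
\end{equation}
As $\Phi$ is bounded and non-decreasing, $\Phi(u_r)\leq\av_U\Phi+O(1/s)\leq o(1)$.
Together with $\Phi(e)\geq-O(\eta)$, this gives $\Phi(u_1)\geq-o(1)$.
It follows that $\Phi(u_j)\to0$ for $j\leq r$ and that $\av_U|\Phi|\to0$.
Furthermore, $\av_e\Phi\leq\av_U\Phi$ and~\eqref{eq:first-order} imply
\begin{equation}\label{eq:second-order}
\av_U\sum_i\mu_iw_i^2\leq\av_e\sum_i\mu_iw_i^2+c\gamma/\eta .
\end{equation}

Write $w(v)=(w_1(v),\dots,w_c(v))$.
Pass to a subsequence along which the sets of alive, full and active colours on each $S_j$ are constant, the numbers $\lambda_j$ and the points $w(u_1),\dots,w(u_r)$ converge, and the distribution of $w(v)$ for uniform $v\in U$ converges weakly to a measure $\pi$.
In the rest of this step and in Step~3, the symbols $\lambda_j$, $\mu_i$ and $w(u_j)$ denote the limits.
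Let $A=\{i\colon\mu_i>0\}$.
The above estimates and (W3) give the following.
\begin{enumerate}[(L1)]
\item We have $\sum_i\mu_iz_i=0$ if $z\in\operatorname{supp}\pi$ or $z=w(u)$ with $u\in S_r$.
\item We have $\int z_i\,d\pi=0$ for each $i\in A$.
\item We have $\int\sum_i\mu_iz_i^2\,d\pi\leq\av_e\sum_i\mu_iw_i^2$.
\end{enumerate}

Let $j$ be the smallest index with $\lambda_j>0$, and suppose that $j>t$.
Every $i\in A$ is then alive on $S_j$, so $w_i(e')\geq0$ for all $t$-sets $e'\subseteq S_j$.
By (L1), equality always holds.
As $j>t$, this forces $w_i$ to vanish on $S_j$.
Now (L3) gives $\int z_i^2\,d\pi=0$ for all $i\in A$.
But some colour is active on $S_j$, and it belongs to $A$.
This contradicts $\theta>0$.

So $j\leq t$.
By~\eqref{eq:positive} and (L1), no colour is full on $e$.
Hence all colours are alive on $e$, and (L1) gives
\begin{equation}\label{eq:zero}
w_i(e)=0\quad\text{for all }i\in A .
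\end{equation}
Moreover, every colour that is active on $f$ is also active on $e$, and therefore belongs to $A$.

\medskip
\textbf{Step 3: The limit is two-valued.}
For $i\in A$, define
\[
M_i=\max_{u\in e}w_i(u)\geq0,\qquad\Lambda=\sum_{i\in A}\mu_iM_i,\qquad m_i=M_i-\Lambda/\mu_i .
\]
Some colour is full on $f$.
It belong to $A$ and has $M_i>0$, so $\Lambda>0$.

In each of our counterexamples and for every $v\in U\sm e$, at least $c-1$ colours are alive on $e+v$ by Lemma~\ref{lem:count}.
Each of them satisfies $w_i(v)\geq\max_{u\in e}w_i(u)-w_i(e)$.
By~\eqref{eq:zero}, every $z\in\operatorname{supp}\pi$ thus has $z_i\geq M_i$ for all but at most one $i\in A$.
By (L1), there is exactly one exception $\ell$, and it satisfies $z_\ell\leq m_\ell$.
On the other hand, (L1) gives $m_i\leq w_i(u)\leq M_i$ for all $u\in e$ and $i\in A$.
Therefore every term of
\[
q(z)=\sum_{i\in A}\mu_i(z_i-m_i)(z_i-M_i)
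\]
is non-negative on $\operatorname{supp}\pi$ and non-positive at the points $w(u)$ with $u\in e$.
However, (L2), (L3) and~\eqref{eq:zero} show that $\int q\,d\pi\leq\av_e(q\circ w)$.
So all these terms vanish.

Using (L1) once more, we see that each point $z$ of $\operatorname{supp}\pi\cup\{w(u)\colon u\in e\}$ has a \emph{type} $\ell\in A$, meaning that $z_\ell=m_\ell$ and $z_i=M_i$ for all $i\in A\sm\{\ell\}$.
Let $a_\ell$ be the number of vertices of $e$ of type $\ell$.
By (L2) and~\eqref{eq:zero},
\begin{equation}\label{eq:proportion}
\pi(\text{type }\ell)=\frac{M_\ell}{M_\ell-m_\ell}=\frac{a_\ell}{t}.
\end{equation}
Since $M_\ell$ is attained on $e$, we have $a_\ell<t$.
So for $I=\{\ell\colon a_\ell\geq1\}$, the family $a=(a_\ell)_{\ell\in I}$ is a pattern, and $m_\ell<0<M_\ell$ for all $\ell\in I$.

\medskip
\textbf{Step 4: The partition is extremal.}
Return to a counterexample far along the subsequence, and let $(X_\ell)_{\ell\in I}=\cX(f,a)$.
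By~\eqref{eq:proportion}, we have $|X_\ell|=(a_\ell/t+o(1))s$.
Also, $e$ is balanced.
Let $U'$ consist of the vertices $v$ such that, for the index $\ell$ with $v\in X_\ell$,
\begin{itemize}
\item $w(v)$ is within $1/t$ of a point of type $\ell$ in each coordinate of $A$, and
\item $w_i(v)<1/t$ for all $i\notin A$.
\end{itemize}
The colours outside $A$ are not active on $f$.
Hence $f\subseteq U'$, and Markov's inequality gives $|U\sm U'|\leq(ct^2\theta+o(1))s\leq\eps s/2$.
If $g\subseteq U'$ lacks $\ell$, then
\begin{equation}\label{eq:light}
w_i(g)<1\quad\text{for all }i\neq\ell .
\end{equation}
This is clear for $i\notin A$, while for $i\in A$ we have $w_i(g)\leq-M_i+(t-1)/t$.

Call a $(t-1)$-set $g\subseteq U'$ \emph{reached} if $w_{i,g}=w_i$ for all $i\in[c]$.
Suppose that a balanced set $e'\subseteq U'$ contains a reached set.
For each colour $i$, some $(t-1)$-subset of $e'$ lacks an index other than $i$.
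So by (W1), (W2) and~\eqref{eq:light}, no colour is full on $e'$.
It follows that all colours are alive on $e'$, and thus all its $(t-1)$-subsets are reached.

Now $f$ is reached, and any two balanced subsets of $U'$ are related by a sequence of exchanges of single vertices within the parts.
Hence every $(t-1)$-subset of $U'$ that lacks some index is reached.
By (W2) and~\eqref{eq:light}, none of them is bad.
So there are at most $\eps s^{t-1}$ bad sets and $\cX(f,a)$ is $\eps$-extremal, a contradiction.
\end{proof}

\subsection{Sampling}

It remains to remove the exceptional sets in Lemmata~\ref{lem:components} and~\ref{lem:weights}.

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Obtain $\gamma$ from Lemma~\ref{lem:system} applied with $\eps/2$.
Choose in turn $s$ large, $\xi$ small and $n$ large.
Suppose that there is neither a solution nor an $\eps$-extremal partition of $V$.

Apply Lemma~\ref{lem:components} with $\xi$ to each $H_i$.
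For each resulting subgraph $D\subseteq H_i$, apply Lemma~\ref{lem:weights} with $\gamma/2$ and $\zeta=\xi/N$, and let $w_{i,f}$ be the resulting function for all $f\in\partial D$.
For all other $(t-1)$-sets $f$, let $w_{i,f}=0$.
If such a set is full in $H_i$, then it lies in $n-t+1$ edges of $H_i$ outside the subgraphs $D$.
So only $O(\xi n^t)$ sets $e\subseteq V$ violate (W1), and only $O(\xi n^{t-1})$ sets $f\subseteq V$ violate (W2).

Let $U$ consist of $s$ independent uniform vertices.
With probability $1-O(s^t\xi)$, they are distinct and satisfy (W1) and (W2).
Now fix a pattern $a$, and condition on a set $f$ formed by $t-1$ of the sampled vertices.
This determines the functions $w_{i,f}$ and the partition $\cX(f,a)$ of $V$, which is not $\eps$-extremal with pattern $a$.
Apply McDiarmid's inequality to the averages $\av_U w_{i,f}$, the part sizes and the number of bad sets in $U$.
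It shows that, except with probability exponentially small in $s$, we have $\av_U w_{i,f}\leq\gamma$ for all $i$ and the restriction of $\cX(f,a)$ to $U$ is not $(\eps/2)$-extremal with pattern $a$.
There are $O(s^{t-1})$ choices of $f$ and $a$, so some outcome contradicts Lemma~\ref{lem:system}.
\end{proof}

\section{Extremal colourings}\label{sec:extremal}

In this section, we prove Lemma~\ref{lem:extremal}.
We first decide from which part each position of the cycle should be filled, and then allocate the vertices.

\subsection{Templates}

Fix a pattern $(a_i)_{i\in I}$.
A \emph{template} assigns a label from $I$ to each position in $\ZZ_n$ and declares some positions, at pairwise distance at least $4t$, to be \emph{marks}, such that the following hold.
\begin{enumerate}[(T1)]
\item Every window without a mark has exactly $a_i$ positions of each label $i$.
\item For each mark $p$, the $2t-2$ other positions at distance less than $t$ from $p$ can be distributed among $t$ \emph{slots}, of which $a_i$ have label $i$.
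Each slot receives at most two positions, all with the label of the slot, and positions in a common window through $p$ go to different slots.
\end{enumerate}
A position at distance at least $4t$ from all marks can be made a further mark, with the residues modulo $t$ as slots.
If $t$ divides $n$, then the next lemma is witnessed by a periodic labelling.
In general, we use marks to rotate the period, spreading the label $\ell$ evenly as in a Sturmian word.

\begin{lemma}\label{lem:template}
For every $\ell\in I$ and sufficiently large $n$, there is a template with $O(1)$ marks, none of label $\ell$, in which each label $i$ occurs $a_in/t+O(1)$ times and the label $\ell$ occurs exactly $\lfloor a_\ell n/t\rfloor$ times.
\end{lemma}

\begin{proof}
Write $b=a_\ell$, $h=\lfloor bn/t\rfloor$ and $\Delta=bn-th$, so that $0\leq\Delta<t$.
An \emph{arrangement} is a map $\sigma\colon\ZZ_t\to I$ that takes each value $i$ exactly $a_i$ times.
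We label the positions $1,\dots,n$ in order, each according to its residue in the current arrangement.
At a position $p$ of label other than $\ell$, we may perform a \emph{switch}: we mark $p$, choose $1\leq d<t$, and exchange the values of the arrangement at $p-d$ and $p$ for all later positions.
This is compatible with (T2), where each position goes to the slot of its residue, except that $p+t-d$ goes to the slot of $p$.
We perform $O(1)$ switches, at distance at least $4t$ from each other and from both ends.
If we start with $\sigma$ and finish with $j\mapsto\sigma(j-n)$, then (T1) holds also for the windows that wrap around.

For $j\in\ZZ$, let $y_j=\lfloor jt/b\rfloor$ and $y_j'=\lfloor(jt+\Delta)/b\rfloor=y_{j-h}+n$.
Both sequences are strictly increasing, and $y_{j+b}=y_j+t$.
Start with an arrangement that has label $\ell$ at the residues of the $y_j$.
We have $y_j'\geq y_j$ and $\sum_{j=1}^b(y_j'-y_j)=bn-th=\Delta$.
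So the labels $\ell$ can be moved from the $y_j$ to the $y_j'$ in $\Delta$ steps, each of which advances one of them to the next residue, currently holding a different label.
Indeed, if a label $\ell$ still has to move but is blocked by the next one, then the latter also has to move, and this cannot continue forever since $b<t$.
Each step is a switch with $d=1$.
Afterwards, we bring the other labels into their final order by switches that do not involve $\ell$.

Each of the first $\Delta$ switches creates exactly one window with $b-1$ labels $\ell$, and all other windows have $b$ of them.
Hence $\ell$ occurs $(bn-\Delta)/t=h$ times.
The counts of the other labels follow from (T1).
\end{proof}

\subsection{Embedding the cycle}

We are now able to finish the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Let $\delta=\sqrt\eps$ be small, and let $(X_i)_{i\in I}$ be an $\eps$-extremal partition of $V$ with pattern $a$.
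Call a balanced $t$-set \emph{good} if it has no bad subset.
There are $\Omega(n^t)$ balanced sets, and all but at most $\eps n^t$ are good.
Since $|I|\geq2$, no colour is full on a good set.
Lemma~\ref{lem:count} therefore implies the following.
\begin{enumerate}[(E1)]
\item If $f$ lacks $i$ and is not bad, then $f$ is full in $H_i$.
\item If $e$ is good, then $e\in H_i$ for all $i$, and at least $c-1$ colours are alive on $e+v$ for each $v\notin e$.
\end{enumerate}
For $1\leq j<t$, call a $j$-set \emph{typical} if it lies in at most $\delta n^{t-j}$ balanced sets that are not good.
All but $O(\delta n^j)$ of the $j$-sets are typical.
Let $T_i$ be the set of typical vertices in $X_i$.

\medskip
\textbf{Step 1: Choosing the colour.}
A vertex $v$ is \emph{$i$-flexible} if, for at least a third of the balanced sets $e$, we have $v\notin e$ and colour $i$ is alive on $e+v$.
By (E2), each vertex is $i$-flexible for all but at most one $i$.
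So there is an $\ell\in I$ such that at most $h=\lfloor a_\ell n/t\rfloor$ vertices are not $\ell$-flexible.
We shall find a solution of colour $\ell$.

Take the template from Lemma~\ref{lem:template}, and let $n_i$ be the number of unmarked positions of label $i$.
Note that $n_\ell=h$.
For $i\neq\ell$, choose $Y_i\subseteq T_i$ of size $\min\{n_i,|T_i|\}$.
As at least $n-h$ vertices are $\ell$-flexible, we can choose a set $B$ of exactly $n-h-\sum_{i\neq\ell}|Y_i|=O(\delta n)$ such vertices outside the sets $Y_i$.
Exactly $h$ vertices remain.
Let $Y_\ell$ consist of those in $T_\ell$, and let $B'$ consist of the others, so that $|B'|=O(\delta n)$.

For each $i\in I$, greedily mark $n_i-|Y_i|=O(\delta n)$ further positions of label $i$, keeping all marks at distance at least $4t$.
Now exactly $|Y_i|$ unmarked positions have label $i$.
Place the vertices of $B'$ on the marks of label $\ell$, and those of $B$ on the other marks.

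\medskip
\textbf{Step 2: Embedding around the marks.}
The \emph{segment} of a mark consists of the $2t-1$ positions at distance less than $t$ from it.
For each mark in turn, we fill the other positions of its segment with distinct unused vertices, taken from $Y_i$ for label $i$, such that
\begin{enumerate}[(i)]
\item the $t$ windows through the mark are mapped to edges of $H_\ell$,
\item these edges clash neither with each other nor with those of earlier segments, and
\item every non-empty set of at most $t-1$ of the new vertices is typical.
\end{enumerate}
To see that this is possible, let $v$ be the vertex on the mark.
For each slot of label $i$, choose two vertices of $X_i$ independently and uniformly, and use them for the positions in that slot.

Suppose that $v\in B$.
Choosing one vertex for each slot gives a balanced set $e$ with $\ell$ alive on $e+v$ with probability at least $1/4$.
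By $t$ applications of the Cauchy--Schwarz inequality, this holds for all $2^t$ choices simultaneously with probability at least $4^{-2^t}$.
By (T2), this event implies (i).
If $v\in B'$, then its mark has label $\ell$ and was added in Step~1.
So with probability $1-O(\eps)$, each window through it is mapped to a set $f+v$ where $f$ lacks $\ell$ and is not bad.
This implies (i) by (E1).

All other requirements fail with probability $O(\delta)$.
For (ii), note that earlier segments forbid $O(\delta n)$ sets, that every window has a random vertex, and that of two distinct windows each has a random vertex outside the other.
So a valid choice exists.

\medskip
\textbf{Step 3: Embedding the rest.}
Take a random allocation $\phi$ in which the segments are fixed and the remaining positions of label $i$ are matched with the remaining vertices of $Y_i$.
The free classes have size $\Omega(n)$, and consecutive segments are separated by more than $2t$ free positions.

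We claim that each window $W$ is faulty with probability $O(\delta)$.
If $W$ contains a mark, then this follows from (i), (ii) and Lemma~\ref{lem:clash}.
Otherwise, $W$ has a free position, and the image of its fixed part is empty or typical.
By (T1), the set $\phi(W)$ is good with probability $1-O(\delta)$, and it then lies in $H_\ell$ by (E2).
The entirely fixed windows forbid $O(\delta n)$ values of $\phi(W)$, each of which has probability $O(1/n)$.
Lemma~\ref{lem:clash} covers clashes with windows that have a free position outside $W$.
Each remaining window $W'\neq W$ has a non-empty free part contained in $W$.
There are fewer than $2t$ of these, and $W$ has a free position outside each of them, so Lemma~\ref{lem:clash} applies with the roles reversed.
This proves the claim.

Consequently, the hypothesis of Lemma~\ref{lem:allocation} holds for all positions and all fixed vertices.
Finally, let $v$ be a free vertex.
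With probability $1-O(\delta)$, all windows through its position are entirely free.
Condition on such a position.
Since $v$ is typical, the same estimates show that each of these windows is faulty with probability $O(\delta)$.
So Lemma~\ref{lem:allocation} gives a solution.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} and Lemma~\ref{lem:optimal} determine all parameters for which monochromatic $t$-tight Hamilton Berge cycles are unavoidable in large complete hypergraphs.
We end with two questions that our methods leave open.

The proof of Lemma~\ref{lem:system} uses compactness and so gives no explicit bound on $n$.
By contrast, five vertices suffice when $(c,t,r)=(2,2,3)$, as shown in~\cite{GLSS}.

\begin{problem}
Decide whether Theorem~\ref{thm:main} holds as soon as $n$ exceeds a polynomial in $r$.
\end{problem}

With one more colour, spanning cycles can be avoided, and one may ask how long a cycle can still be guaranteed.
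For $t=r$, this is the two-colour Ramsey problem for tight cycles, where Pfenninger~\cite{Pfe} showed that the answer is $(r/(r+1)+o(1))n$.

\begin{problem}
For $2\leq t<r$, determine asymptotically the largest order of a monochromatic $t$-tight Berge cycle that is guaranteed in every $(r-t+2)$-colouring of $K_n^{(r)}$.
\end{problem}

\end{document}
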